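\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{\textbf{Remark}}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}
\def\O{\Omega}
\def\p{\partial}
\def\a{\alpha}
\def\la{\lambda}
\def\e{\varepsilon}
\def\on{\overline{\nabla}}
\def\ode{\overline{\Delta}}
\def\RR{\mathbb{R}}
\def\SS{\mathbb{S}}
\def\HH{\mathbb{H}}
\def\MM{\mathbb{M}}
\def\MV{\mathcal{V}}
\def\cH{\mathcal{H}}

\begin{document}

\title[A Bonnesen type weighted Minkowski inequality]{A Bonnesen type refinement of the weighted Minkowski inequality in space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We add to Xia's weighted Minkowski inequality in space forms a remainder, with optimal constant, which vanishes only for geodesic balls. This leads to explicit stability estimates, also for the weighted Alexandrov--Fenchel inequalities of higher order. In the hyperbolic plane we prove the refined inequality with no convexity assumption. In dimension at least three we show that even the original inequality fails for some strictly convex domains.
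\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 2$ and let $\MM^n$ be either the hyperbolic space $\HH^n$ with a base point $p$, or the open hemisphere $\SS^n_+$ centered at $p$. Its curvature is $K=-1$ ($K=1$ resp.). We write $\sn,\cs,\ct$ for $\sinh,\cosh,\coth$ ($\sin,\cos,\cot$ resp.) and put $V=\cs r$, where $r=\dist(\cdot,p)$. A domain $\O$ is always compact and connected, with smooth boundary $M$. Let $\nu$ be the outer unit normal, $g$ the metric, $h$ the second fundamental form, and $H_k$ the normalized $k$-th mean curvature of $M$, with $H_0=1$ and $H_1=H$. Set
\[
W_0=n\int_\O V\,d\O,\qquad W_k=\int_M VH_{k-1}\,dA\quad(1\leq k\leq n),
\]
and
\[
\delta_k=W_k^2-W_{k-1}W_{k+1}\quad (1\leq k\leq n-1).
\]
The following counterpart of Minkowski's quadratic inequality was derived from the Reilly type formula of Qiu and Xia \cite{QX}.

\vspace{3mm}
\noindent{\bf Theorem A.} (Xia \cite{Xia}) {\it Suppose that $\O\subset\MM^n$ is static convex, that is,
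\begin{equation}\label{static}
h\geq \frac{V_\nu}{V}\,g\quad\hbox{on } M.
\end{equation}
Then $\delta_1\geq 0$, with equality exactly for geodesic balls.}
\vspace{3mm}

Li and Xia \cite{LiXia} extended the inequality to static convex domains in sub-static manifolds. They also treated $\delta_2$ and conjectured the inequalities of higher order, which were proved recently.

\vspace{3mm}
\noindent{\bf Theorem B.} (Xu \cite{Xu}; for $\HH^n$ also Bi--Hu \cite{BH}) {\it If $\O\subset\MM^n$ is convex and static convex, then $\delta_k\geq0$ for $1\leq k\leq n-1$.}
\vspace{3mm}

Xu identifies the $W_k$, and shifted versions of them, with Euclidean mixed volumes. Bi and Hu express $\delta_k$ through the solution of an elliptic equation, which allows them to replace convexity by a G\aa rding cone condition. In all these works $\delta_1\geq0$ is obtained under \eqref{static}. To our knowledge, no positive lower bound for $\delta_k$ in terms of explicit geometric data has been given.

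In this paper we strengthen the conclusion of Theorem A in every dimension, and we determine in which dimensions its hypothesis is needed in $\HH^n$. Throughout, $\rho=\max_\O\dist(\cdot,M)$ denotes the inradius of $\O$.

\begin{theorem}\label{main}
Let $\O\subset\MM^n$ be static convex. Then $W_0\ct\rho\geq W_1$, with equality if and only if $\O$ is a geodesic ball. For every real number $\la<W_1/W_0$ such that $h\geq\la g$, we have
\begin{equation}\label{bonn}
W_1^2-W_0W_2\ \geq\ \frac{1}{(n-1)^n}\,\frac{(W_0\ct\rho-W_1)^n}{(W_1-\la W_0)^{n-2}}.
\end{equation}
The constant $(n-1)^{-n}$ is optimal. If $\la>0$, then moreover
\begin{equation}\label{chain}
\delta_{k+1}\geq\la^2\delta_k\qquad(1\leq k\leq n-2).
\end{equation}
\end{theorem}

Every $\la$ strictly below all principal curvatures of $M$ satisfies $\la<W_1/W_0$. Thus \eqref{bonn} requires nothing beyond \eqref{static}, and it contains Theorem A together with its equality case. For $\la>0$, \eqref{chain} passes the remainder on to each inequality of Theorem B.

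The two main classes of static convex domains are the horospherically convex domains in $\HH^n$, defined by $h\geq g$, and the convex domains in $\SS^n_+$ containing $p$. For these, the deficit controls the distance from $M$ to a sphere.

\begin{theorem}\label{stab}
Let $\O\subset\HH^n$ be horospherically convex ($\O\subset\SS^n_+$ be convex with $p\in\O$ resp.). Put $\la=1$ and $w=V-V_\nu>0$ ($\la=0$ and $w=-V_\nu\geq0$ resp.). If $B\subset\O$ is a geodesic ball of radius $\rho$, then
\[
\int_M\dist(\cdot,B)\,w\,dA\leq(n-1)\,(W_1-\la W_0)^{\frac{n-2}{n}}\,\delta_1^{\frac1n}.
\]
In the hyperbolic case $\delta_1\leq\delta_2\leq\dots\leq\delta_{n-1}$, so $\delta_1$ may be replaced by any $\delta_k$.
\end{theorem}

When $n=2$, the parameter $\la$ drops out of \eqref{bonn}. In this dimension we can remove the convexity assumption. We can also allow variable curvature and more general weights, if we write $W_0$ as the boundary integral $-K\int_MV_\nu\,dA$.

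\begin{theorem}\label{surf}
Let $(\O,g)$ be a compact connected surface with smooth nonempty boundary $M$. Assume one of the following.
\begin{itemize}
\item[(a)] $K=-1$, the Gauss curvature satisfies $K_g\geq-1$, and $V$ is any smooth positive function with $\on^2V\leq Vg$ and $|\on V|\leq V$.
\item[(b)] $K=1$, $\O\subset\SS^2_+$, $V=\cos r$, and $r+\rho\leq\frac\pi2$ on $\O$.
\end{itemize}
Put $W_0=-K\int_MV_\nu$, $W_1=\int_MV$ and $W_2=\int_MHV$. Then
\begin{equation}\label{lin}
W_0\ct^2\rho-2W_1\ct\rho+W_2\leq0.
\end{equation}
If $W_0>0$, this reads
\begin{equation}\label{bonn2}
W_1^2-W_0W_2\geq(W_0\ct\rho-W_1)^2,
\end{equation}
and then $W_1^2=W_0W_2$ if and only if $\O$ is a geodesic disc of constant curvature $K$ and $\on^2V=-KVg$.
\end{theorem}

In particular, the conclusion of Theorem A holds for \emph{every} domain in $\HH^2$, whatever its topology, and for every domain in $B_{\pi/4}(p)\subset\SS^2_+$. By Hessian comparison, (a) also covers $V=\cosh r$ on a complete surface with $K_g\geq-1$, for domains that avoid the cut locus of $p$.

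There is no such extension in higher dimensions.

\begin{theorem}\label{counter}
Let $n\geq3$.
\begin{itemize}
\item[(i)] For every $\e>0$ there is a domain $\O\subset\HH^n$ containing $p$, with all principal curvatures in $(1-\e,1+\e)$, such that $\delta_k<0$ for all $1\leq k\leq n-1$.
\item[(ii)] There is a domain $\O\subset\SS^n_+$ with $h>0$ and $\delta_1<0$.
\end{itemize}
\end{theorem}

Since $V_\nu<V$ in $\HH^n$, part (i) shows that for $n\geq3$ one cannot weaken \eqref{static} to $h\geq(V_\nu/V-\e)g$ in the hyperbolic case of Theorem A or Theorem B.

For Theorem \ref{main} we combine the mixed volume representation of \cite{Xu,BH} with Bol's method of inner parallel bodies \cite{Bol}. The link between them is that the relative inradius of the two Euclidean bodies controls the geodesic inradius of $\O$. Theorem \ref{surf} is a weighted form of Bonnesen's inradius inequality \cite{Bon}, and mixed volumes are not available for it. We work in the parallel coordinates of Fiala \cite{Fi} and Hartman \cite{Ha}. The difficulty is that the curvature concentrating on the cut locus has no sign and carries a nonconstant weight. We handle it by applying the Gauss--Bonnet formula to a one-parameter family of subdomains. Theorem \ref{counter}(i) rests on a cubic term in the expansion of the total mean curvature. Terms of this kind are known to obstruct Euclidean Minkowski inequalities near the sphere, see Glaudo \cite{Gl}.

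\section{Proof of Theorem \ref{main} and \ref{stab}}

We use the model
\[
\MM^n=\{(V,x)\in\RR\times\RR^n:\ V^2+K|x|^2=1,\ V>0\}
\]
with the metric induced by $K\,dV^2+|dx|^2$, and $p=(1,0)$. Since $|x|=\sn r$, the map $x$ is a diffeomorphism onto $\RR^n$ (the open unit ball resp.) with Jacobian $V$. This projection was applied to weighted inequalities in \cite{LiXu,HLWX}. Recall that $\on^2V=-KVg$. With $U=-KV_\nu$, the divergence theorem and Minkowski's formulas give, for every domain,
\begin{equation}\label{mink}
\int_MUH_k\,dA=W_k\qquad(0\leq k\leq n-1).
\end{equation}

For a unit vector $\xi\in\RR^n$, the function $\ell=x\cdot\xi$ on $\MM^n$ satisfies
\begin{equation}\label{ell}
\on^2\ell=-K\ell g,\qquad|\on\ell|^2=1-K\ell^2,\qquad\langle\on\ell,\on V\rangle=-K\ell V.
\end{equation}
Hence $\sigma_\xi=\sn^{-1}(x\cdot\xi)$ has unit gradient. Put $\sigma(\xi)=\max_\O\sigma_\xi$, so that $D=x(\O)$ has support function $\sn\sigma$. We denote mixed volumes by $\MV$, and $L[j]$ stands for $j$ copies of $L$.

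The first lemma is due to Xu \cite{Xu}, see also \cite{BH}. We include a short proof.

\begin{lemma}\label{rep}
Let $\O$ be static convex with $h\geq\la g$. Then $D$ is convex, $\cs\sigma-\la\sn\sigma$ is the support function of a compact convex set $L_\la$, and
\begin{equation}\label{mixed}
n\MV(D[n-j],L_\la[j])=\sum_{i=0}^j\binom ji(-\la)^{j-i}W_i\qquad(0\leq j\leq n).
\end{equation}
\end{lemma}

\begin{proof}
Parametrize $\p D$ by $x|_M$. Let $\xi$ be its outer unit normal and $dA_0$ its area element. Put $v=dx(\nu)$, $u=x\cdot\xi$ and $f=v\cdot\xi>0$. Fix a point of $M$ and let $\ell$ correspond to the value of $\xi$ there. At this point $\on\ell=f\nu$, so \eqref{ell} gives $f=\sqrt{1-Ku^2}$ and $fV_\nu=-KuV$. As $x$ has Jacobian $V$, it follows that
\begin{equation}\label{area}
f\,dA_0=V\,dA,\qquad u\,dA_0=U\,dA.
\end{equation}
The second fundamental form of $\p D$ at the point is
\[
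-\nabla^2(\ell|_M)=Kug+fh=f\Big(h-\frac{V_\nu}Vg\Big)\geq0.
\]
Since $D$ is connected, it is convex.

Let $S$ be the shape operator of $M$, so that $dv=dx\circ S$. For $t\geq0$, the map $x_t=x+t(v-\la x)$ on $M$ has differential $dx\circ(I+t(S-\la))$. It is therefore an immersion with the same Gauss map $\xi$. Its second fundamental form corresponds to the nonnegative operator $f(S-V_\nu/V)(I+t(S-\la))$. A closed connected immersed hypersurface whose Gauss map has degree one and whose Gauss--Kronecker curvature is nonnegative is embedded and convex \cite{CL}. So $x_t(M)$ bounds a convex body, with support function
\[
x_t\cdot\xi=\sn\sigma+t(\cs\sigma-\la\sn\sigma).
\]
Dividing by $t$ and letting $t\to\infty$, we see that $L_\la$ exists and that this body is $D+tL_\la$. By \eqref{area} and the first variation of volume,
\[
\frac d{dt}\Vol(D+tL_\la)=\int_M(V-\la U)\det\big(I+t(S-\la)\big)\,dA.
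\]
Comparing coefficients and using \eqref{mink}, we get for $j\geq1$
\[
n\MV(D[n-j],L_\la[j])=\sum_{i=0}^{j-1}\binom{j-1}i(-\la)^{j-1-i}(W_{i+1}-\la W_i),
\]
which is \eqref{mixed}. The case $j=0$ is $n\Vol(D)=W_0$.
\end{proof}

The second lemma belongs to classical convex geometry. Its method goes back to Bol \cite{Bol}.

\begin{lemma}\label{bol}
Let $D,L\subset\RR^n$ be convex bodies with interior points, and let $v_j=\MV(D[n-j],L[j])$. Let $\tau$ be the largest number such that $D$ contains a translate of $\tau L$. Then $v_1^2\geq v_0v_2$ and
\[
\frac{v_0}{\tau v_1}\leq1+(n-1)\Big(1-\frac{v_0v_2}{v_1^2}\Big)^{\frac1n}.
\]
\end{lemma}

\begin{proof}
Put $D_t=D+tL$ for $t\geq0$, and $D_t=\{z:z+|t|L\subset D\}$ for $-\tau\leq t\leq0$. We use three facts from \cite[\S\S3.1, 7.4, 7.5]{Sch}:
\begin{itemize}
\item $(1-\theta)D_s+\theta D_t\subset D_{(1-\theta)s+\theta t}$ for $0\leq\theta\leq1$;
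\item the monotone functional $A\mapsto\MV(A[n-1],L)^{1/(n-1)}$ is concave under Minkowski combinations;
\item $v_0=n\int_{-\tau}^0\MV(D_t[n-1],L)\,dt$.
\end{itemize}
By the first two, $\psi(t)=\MV(D_t[n-1],L)^{1/(n-1)}$ is concave on $[-\tau,\infty)$. Its right derivative at $0$ is $\psi(0)v_2/v_1$. Hence
\[
0\leq\psi(-t)\leq\psi(0)(1-tv_2/v_1)\qquad(0\leq t\leq\tau).
\]
In particular $\tau v_2\leq v_1$, and the third fact gives
\[
v_0\leq\frac{v_1^2}{v_2}\Big(1-\Big(1-\frac{\tau v_2}{v_1}\Big)^n\Big).
\]
Thus $1-v_0v_2/v_1^2=\eta^n$ for some $\eta\in[0,1)$, and $\tau v_2/v_1\geq1-\eta$. Consequently
\[
\frac{v_0}{\tau v_1}=\frac{1-\eta^n}{\tau v_2/v_1}\leq\frac{1-\eta^n}{1-\eta}\leq1+(n-1)\eta.\qedhere
\]
\end{proof}

Next we compare $\tau$ with the geodesic inradius. Let $\kappa_0$ be the minimum of the principal curvatures of $M$. For $\la<\kappa_0$ the body $L_\la=L_{\kappa_0}+(\kappa_0-\la)D$ has interior points. In particular $W_1-\la W_0>0$ by \eqref{mixed}, as asserted in the introduction.

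\begin{lemma}\label{inr}
Let $\O$ be static convex, let $\la<\kappa_0$, and let $\tau$ be as in Lemma \ref{bol} for the pair $D,L_\la$. Then
\[
\frac{W_1}{W_0}\leq\ct\rho\leq\la+\frac1\tau .
\]
The first inequality is an equality if and only if $\O$ is a geodesic ball.
\end{lemma}

\begin{proof}
Let $B=B_\rho(q)\subset\O$ be a closed ball. Since $|\on\sigma_\xi|=1$, we have $\sigma_\xi(q)+\rho=\max_B\sigma_\xi\leq\sigma(\xi)$. Along $\p D$ this gives
\[
x(q)\cdot\xi\leq\sn(\sigma(\xi)-\rho)=u\cs\rho-f\sn\rho.
\]
We integrate, using $\int\xi\,dA_0=0$ and \eqref{area}, and obtain $0\leq W_0\cs\rho-W_1\sn\rho$. Equality holds exactly when $D$ and the solid ellipsoid $x(B)$ have the same support function, that is, when $\O=B$.

By monotonicity of mixed volumes, $\tau(W_1-\la W_0)\leq W_0$. So $\la+1/\tau\geq W_1/W_0$. This quotient is positive, and it exceeds $1$ if $K=-1$ because $V>V_\nu$. Hence $\la+1/\tau=\ct R$ for some $R>0$, where $R<\pi/2$ if $K=1$. Choose $a\in\RR^n$ with $a+\tau L_\la\subset D$, and put $b=\tau^{-1}(\sn R)\,a$. In terms of support functions the inclusion says
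\begin{equation}\label{incl}
b\cdot\xi\leq\sn(\sigma(\xi)-R)\qquad\hbox{for all unit vectors }\xi.
\end{equation}

We claim that $b=x(q')$ for a point $q'\in\MM^n$ with
\begin{equation}\label{incl2}
\sigma_\xi(q')\leq\sigma(\xi)-R\qquad\hbox{for all }\xi.
\end{equation}
For $K=-1$ this is immediate. For $K=1$ we have $-\pi<\sigma-R<\pi/2$, so \eqref{incl} gives $|b|<1$ and $q'$ exists. Then \eqref{incl} also shows that $\sigma-R$ never equals $-\pi/2$. The function $\sigma$ is continuous on the connected unit sphere and is positive somewhere. Thus $\sigma-R>-\pi/2$ everywhere, and we may apply $\arcsin$ to \eqref{incl}. This proves the claim.

By \eqref{incl2} and the convexity of $D$, we have $q'\in\O$. Each point of $M$ satisfies $\sigma_\xi=\sigma(\xi)$ for some $\xi$, so its distance from $q'$ is at least $R$. Hence $\rho\geq R$.
\end{proof}

\noindent{\it Proof of Theorem \ref{main}.}
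The first assertion is part of Lemma \ref{inr}. For \eqref{bonn} and \eqref{chain} we may assume $\la<\kappa_0$, by continuity. For the pair $D,L_\la$, formula \eqref{mixed} gives
\[
nv_0=W_0,\qquad nv_1=W_1-\la W_0,\qquad n^2(v_1^2-v_0v_2)=\delta_1.
\]
By Lemmas \ref{bol} and \ref{inr}, we have $\delta_1\geq0$ and
\[
0\leq\frac{W_0\ct\rho-W_1}{W_1-\la W_0}\leq\frac{v_0}{\tau v_1}-1\leq(n-1)\Big(\frac{\delta_1}{(W_1-\la W_0)^2}\Big)^{\frac1n}.
\]
This proves \eqref{bonn}.

Now let $\la>0$ and $1\leq k\leq n-2$. Define the positive numbers
\[
b_i=n\MV(D[n-k+1-i],L_\la[i],L_0[k-1])\qquad(0\leq i\leq3).
\]
The Alexandrov--Fenchel inequality \cite[\S7.3]{Sch} gives $b_1^2\geq b_0b_2$ and $b_2^2\geq b_1b_3$, hence also $b_1b_2\geq b_0b_3$. Since $L_0=L_\la+\la D$ and $W_j=n\MV(D[n-j],L_0[j])$, we have $W_{k-1+j}=\sum_i\binom ji\la^{j-i}b_i$ for $0\leq j\leq3$. Substitution gives $\delta_k=b_1^2-b_0b_2$ and
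\[
\delta_{k+1}=\la^2(b_1^2-b_0b_2)+\la(b_1b_2-b_0b_3)+(b_2^2-b_1b_3)\geq\la^2\delta_k.
\]

It remains to show that the constant is optimal. Let $Z\subset T_p\MM^n$ be a smooth convex body with positive curvature. For small $t>0$ the domain $\exp_p(tZ)$ is static convex, and $\la=0$ is admissible. Suppose that \eqref{bonn} holds with some constant. Dividing by $t^{2n-2}$ and letting $t\to0$, we get the Euclidean inequality for $Z$ with the same constant, where $V=1$ and $1/\rho$ replaces $\ct\rho$. By approximation it holds for all convex bodies with interior points. Take $Z=B^{n-1}\times[-\rho,\rho]$, where $B^{n-1}$ is the unit ball, of volume $\omega$. As $\rho\to0$, we have $W_0/\rho=2n\omega$ and $W_1\to2\omega$, while $W_2$ stays bounded. So both sides of \eqref{bonn} tend to $4\omega^2$, and the constant cannot be increased.
\qed

\vspace{3mm}
\noindent{\it Proof of Theorem \ref{stab}.}
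Theorem \ref{main} applies with the stated $\la$, so it suffices to show that
\begin{equation}\label{L1}
W_0\ct\rho-W_1\geq\int_M\dist(\cdot,B)\,w\,dA.
\end{equation}
Let $q$ be the center of $B$, and put $r_q=\dist(\cdot,q)$ and $Y=\cs r_q$. On $M$ we have $\dist(\cdot,B)=r_q-\rho$. Green's formula gives $\int_M(VY_\nu-YV_\nu)\,dA=0$.

Let $K=-1$. The domain lies in the tangent horoball at any point of $M$. The Busemann function vanishing on the boundary of this horoball has the value $\log(Y-Y_\nu)$ at $q$, where $Y$ and $Y_\nu$ are taken at the point of tangency. Hence $Y-Y_\nu\leq e^{-\rho}$, that is, $Y_\nu-\sinh\rho\geq Y-\cosh\rho$. Therefore
\begin{align*}
W_0\cosh\rho-W_1\sinh\rho&=\int_M\big(V(Y_\nu-\sinh\rho)-V_\nu(Y-\cosh\rho)\big)\,dA\\
&\geq\int_M(Y-\cosh\rho)\,w\,dA.
\end{align*}
Since $Y-\cosh\rho\geq(r_q-\rho)\sinh\rho$, we obtain \eqref{L1}.

Let $K=1$. The ball $B$ lies in every supporting hemisphere of $\O$, so $-Y_\nu\geq\sin\rho$. Therefore
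\begin{align*}
W_0\cos\rho-W_1\sin\rho&=\int_M\big(V(-Y_\nu-\sin\rho)-V_\nu(\cos\rho-Y)\big)\,dA\\
&\geq\int_M(\cos\rho-Y)\,w\,dA.
\end{align*}
As $\dist(p,q)<\pi/2-\rho$, we have $\rho\leq r_q\leq\pi-\rho$ on $M$. Thus $\cos\rho-Y\geq(r_q-\rho)\sin\rho$, and \eqref{L1} follows again.
\qed

\section{Proof of Theorem \ref{surf}}

Put $d=\dist(\cdot,M)$, $s=\sn(\rho-d)$ and $c=\cs(\rho-d)$. In both cases of the theorem,
\begin{equation}\label{grad}
s\,|\on V|\leq cV\quad\hbox{on }\O.
\end{equation}
Indeed, in case (a) we have $s<c$, and in case (b) we have $cV-s|\on V|=\cos(r+\rho-d)\geq0$.

\vspace{2mm}
\noindent{\it Step 1. The cut locus.}
We regard $\O$ as a domain in a closed surface. Let $y$ be arc length on $M$, and let $E(y,t)=\exp_y(-t\nu)$. Let $l(y)>0$ be the cut distance, $\gamma(y)=E(y,l(y))$, and $C=\gamma(M)$ the cut locus. Recall that $E$ maps $\{0\leq t<l(y)\}$ diffeomorphically onto $\O\setminus C$. A point of $\O$ lies in $C$ exactly when it has two shortest segments to $M$ or is focal along one. By Itoh--Tanaka \cite{IT}, the function $l$ is Lipschitz. In particular $\cH^1(C)<\infty$. The map $\Pi:\O\to C$ given by $\Pi(E(y,t))=\gamma(y)$ is continuous, because $E$ is a quotient map on the compact set $\{0\leq t\leq l(y)\}$. So $C$ is connected.

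Put $e=-\p_tE$, and let $T$ be the unit tangent of $M$ transported parallelly in $t$. Then $\p_yE=JT$, where
\[
J_{tt}=-K_gJ,\qquad J(y,0)=1,\qquad J_t(y,0)=-H,\qquad\on_{\p_y}T=J_te.
\]
We have $J>0$ for $t<l(y)$, and $\gamma'=JT-l'e$ wherever $l$ is differentiable.

Call $z\in C$ \emph{regular} if $\gamma^{-1}(z)$ consists of exactly two points $y_\pm$, and $J(y_\pm,l(y_\pm))>0$. We recall why $\cH^1$-almost every point of $C$ is regular (compare \cite{Ha}).

Suppose that $J(y_0,l(y_0))=0$ and that $l'(y_0)$ exists. Since $J_t\neq0$ there, the nearby zeros of $J$ form a smooth graph $t=\phi(y)$. We have $\phi\geq l$ with equality at $y_0$, so $\phi'(y_0)=l'(y_0)$. Assume that this number is nonzero, and take $y_1$ close to $y_0$ with $\phi(y_1)<\phi(y_0)$. Follow $E(y_1,\cdot)$ up to $t=\phi(y_1)$, and then the curve $E(y,\phi(y))$ from $y_1$ to $y_0$. This path has length $\phi(y_0)=d(\gamma(y_0))$, so it is a geodesic. Its final tangent is that of $E(y_0,\cdot)$, which forces $y_1=y_0$, a contradiction. Hence $\gamma'(y_0)=0$. By the area formula, the focal cut points form an $\cH^1$-null set.

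Any other $z\in C$ has a finite number $N\geq2$ of preimages. Near $z$ we have $d=\min(d_1,\dots,d_N)$, with smooth functions $d_i$ whose gradients at $z$ are distinct unit vectors. Three distinct unit vectors are affinely independent, so $z$ is an isolated solution of $d_i=d_j=d_k$ for distinct $i,j,k$. Hence the points with $N\geq3$ form a countable set, and the assertion follows.

Near a regular point, $C=\{d_+=d_-\}$ is a smooth arc. The map $\gamma$ takes a neighborhood of each of $y_\pm$ diffeomorphically onto this arc. Consider the Lipschitz function
\[
G=s^2V\geq0,
\]
and choose the unit tangent $b$ of $C$ so that the derivative $G_b$ of $G|_C$ is nonnegative. If $G_b=0$, the choice will not matter. The two values $e_\pm=-\on d_\pm$ of $e$ have the form
\[
e_\pm=\cos\a\;b+\sin\a\;m_\pm,\qquad0<\a<\pi,
\]
where $m_+=-m_-$ are the unit normals of $C$. The derivative of $d$ along $b$ is $-\cos\a$, so
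\begin{equation}\label{Gb}
G_b=2csV\cos\a+s^2V_b.
\end{equation}

\vspace{2mm}
\noindent{\it Step 2. An integral identity.}
On $\{0\leq t\leq l(y)\}$, where $d=t$, define
\[
P=-(Kc^2V_e+2csV)J-s^2VJ_t,\qquad Q=(s^2-Kc^2)V_T.
\]
Using $\p_ts=-c$, $\p_tc=Ks$ and $\p_tV=-V_e$, we compute
\begin{align*}
\p_tP&=\big(Kc^2\,\on^2V(e,e)+2(c^2-Ks^2)V+s^2K_gV\big)J+(s^2-Kc^2)V_eJ_t,\\
\p_yQ&=(s^2-Kc^2)\big(\on^2V(T,T)J+V_eJ_t\big).
\end{align*}
Hence $\p_tP-\p_yQ=\mathcal EJ$, where
\[
\mathcal E=Kc^2(\ode V+2KV)-s^2\big(\on^2V(T,T)+KV\big)+s^2(K_g-K)V.
\]
The three terms of $\mathcal E$, taken with their signs, are nonnegative in case (a) and zero in case (b). Put
\[
\Phi=\int_MP(y,0)\,dy=W_0\cs^2\rho-2W_1\cs\rho\sn\rho+W_2\sn^2\rho.
\]
We must show that $\Phi\leq0$. The function $y\mapsto\int_0^{l(y)}Q\,dt$ is Lipschitz, so its derivative integrates to zero over $M$. Therefore
\begin{equation}\label{id}
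\Phi+\int_\O\mathcal E\,d\O=\int_M(P+l'Q)\big|_{t=l(y)}\,dy=\int_MF\,dy+\int_M(G\circ\gamma)\,\theta\,dy,
\end{equation}
where, at $t=l(y)$,
\[
F=-2csVJ-Kc^2(JV_e+l'V_T)+s^2l'V_T,\qquad\theta=-J_t=H+\int_0^{l(y)}K_gJ\,dt.
\]

Note that $F=0$ where $\gamma'=0$. At a preimage $y_\pm$ of a regular point, the vector $Je+l'T$ is orthogonal to $\gamma'$, has the same length, and has positive $e$-component. So it equals $|\gamma'|m_\pm$. It follows that
\[
J=|\gamma'|\sin\a,\qquad l'T=|\gamma'|\,(\cos^2\a\;m_\pm-\sin\a\cos\a\;b),
\]
and thus
\[
\frac F{|\gamma'|}=-2csV\sin\a-s^2V_b\sin\a\cos\a+(s^2\cos^2\a-Kc^2)V_{m_\pm}.
\]
The last term cancels when the two preimages are added. By the area formula,
\begin{equation}\label{F}
\int_MF\,dy=-\int_C\big(4csV\sin\a+2s^2V_b\sin\a\cos\a\big)\,d\cH^1.
\end{equation}

\vspace{2mm}
\noindent{\it Step 3. The curvature term.}
We claim that
\begin{equation}\label{GB}
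\int_M(G\circ\gamma)\,\theta\,dy\leq\int_C2\a\,G_b\,d\cH^1.
\end{equation}
By the coarea formula on $C$, for almost every $a>0$ the set $C_a=C\cap\{G=a\}$ is finite and consists of regular points with $G_b>0$. Fix such an $a$ and put
\[
\O_a=\{G\circ\Pi\geq a\}.
\]
The level set $\{G\circ\Pi=a\}$ is a disjoint union of broken geodesics, one for each $z\in C_a$. Each consists of the two shortest segments from $z$ to $M$. Since $(G\circ\gamma)'(y_\pm)\neq0$, the set $\O_a$ lies on exactly one side of each segment. Near $z$ it is the sector between $e_+$ and $e_-$ that contains $b$.

Thus $\O_a$ is a compact surface with corners, possibly empty. Each $z\in C_a$ contributes one corner of interior angle $2\a(z)$ and two right angles on $M$. The Gauss--Bonnet formula gives
\[
\int_{M\cap\O_a}\theta\,dy=\int_{M\cap\O_a}H\,dy+\int_{\O_a}K_g\,d\O=2\pi\chi(\O_a)-\sum_{z\in C_a}\big(2\pi-2\a(z)\big).
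\]
A component of $\O_a$ containing no point of $C_a$ would be open and closed in $\O$, hence equal to $\O$. This is impossible, because a point with $d=\rho$ lies in $C$ and has $G=0$. Moreover, each component has nonempty boundary, so its Euler characteristic is at most $1$. Hence $\chi(\O_a)\leq\#C_a$, and
\[
\int_{\{G\circ\gamma\geq a\}}\theta\,dy\leq\sum_{z\in C_a}2\a(z).
\]
We integrate over $a\in(0,\infty)$, using Fubini's theorem on the left and the coarea formula on the right. This proves \eqref{GB}.

\vspace{2mm}
\noindent{\it Step 4. Conclusion.}
We insert \eqref{F}, \eqref{GB} and \eqref{Gb} into \eqref{id}, and then use \eqref{grad} together with $\a\geq\sin\a\cos\a$. This gives
\begin{align}
\Phi+\int_\O\mathcal E\,d\O&\leq\int_C\big(2s^2V_b(\a-\sin\a\cos\a)-4csV(\sin\a-\a\cos\a)\big)\,d\cH^1\nonumber\\
&\leq-2\int_CcsV\beta(\a)\,d\cH^1,\label{final}
\end{align}
where $\beta(\a)=2(\sin\a-\a\cos\a)-(\a-\sin\a\cos\a)$. We have $\beta(0)=0$ and
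\[
\beta'(\a)=2\sin\a\,(\a-\sin\a)>0\quad\hbox{on }(0,\pi).
\]
So $\beta>0$ on $(0,\pi)$, and $\Phi\leq0$. This is \eqref{lin}. If $W_0>0$, multiplying by $W_0$ and completing the square gives \eqref{bonn2}.

Suppose now that $W_0>0$ and $W_1^2=W_0W_2$. By \eqref{bonn2}, $W_1=W_0\ct\rho$. Hence $W_2=W_1\ct\rho$ and $\Phi=0$. By \eqref{final}, $\mathcal E=0$ on the dense set $\O\setminus C$, where $s>0$. So $K_g=K$ and $\on^2V=-KVg$. Again by \eqref{final}, $d=\rho$ holds $\cH^1$-almost everywhere on $C$. Thus $d(C)$ is an interval of measure zero containing $\rho$, which means $l\equiv\rho$.

The function $J(y,\rho)=\cs\rho-H\sn\rho$ is nonnegative, and its integral against $V\,dy$ is $W_1\cs\rho-W_2\sn\rho=0$. So it vanishes, and $\gamma'=0$. Being connected, $C$ is a single point $q$. The map $y\mapsto e(y,\rho)$ from $M$ to the unit circle at $q$ is continuous and injective, hence onto. Therefore $\O$ is the geodesic disc of radius $\rho$ about $q$, of constant curvature $K$.

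Conversely, let $\O$ be such a disc and $\on^2V=-KVg$. On $M$ we have $V_{yy}=-KV-V_\nu\ct\rho$, and integration gives $W_1=W_0\ct\rho$. Clearly $W_2=W_1\ct\rho$, so $W_1^2=W_0W_2$.
\qed

\section{Proof of Theorem \ref{counter}}

(i) For a domain in $\HH^n$, a number $a$ and $1\leq k\leq n-1$, put
\[
I_k=\int_M(V-aV_\nu)(H_k-aH_{k-1})\,dA,\qquad J_k=\int_M(V-aV_\nu)H_{k-1}\,dA.
\]
By \eqref{mink}, $I_k=W_{k+1}-2aW_k+a^2W_{k-1}$ and $J_k=W_k-aW_{k-1}$. Hence
\begin{equation}\label{IJ}
\delta_k=J_k^2-W_{k-1}I_k.
\end{equation}
Fix a nonzero radial function $\varphi\in C_c^\infty(\RR^{n-1})$ that is nondecreasing in $t=|z|$. Since $n\geq3$, integration by parts gives
\[
\Lambda:=\int_{\RR^{n-1}}|\nabla\varphi|^2\Delta\varphi\,dz=\frac{2(n-2)}3\,|\SS^{n-2}|\int_0^\infty\varphi'(t)^3\,t^{n-3}\,dt>0.
\]
For large $R$, let $z$ be normal coordinates of the round sphere $\p B_R(p)$ about one of its points, extended to be constant along rays from $p$. For small $\eta>0$ let
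\[
\O=\{r\leq R-\eta\varphi(z)\},\qquad a=\coth R,
\]
where $\varphi$ is extended by zero. Outside the patch of $M$ lying over the support of $\varphi$, we have $V-aV_\nu=0$.

Fix $\eta$ and let $R\to\infty$. In the coordinates $\zeta=r-R$ and $z$, the hyperbolic metric converges to $d\zeta^2+e^{2\zeta}|dz|^2$ and $V/\cosh R$ converges to $e^\zeta$, smoothly on compact sets. Also $a\to1$. The patch is the fixed graph $\zeta=-\eta\varphi(z)$. In the limit metric its shape operator is $I+\eta\nabla^2\varphi+O(\eta^2)$ and its area element is $(1+O(\eta))\,dz$. Hence, uniformly on the patch,
\begin{align*}
H_k-aH_{k-1}&\to\frac\eta{n-1}\Delta\varphi+O(\eta^2),\\
\frac{V-aV_\nu}{\cosh R}&\to e^\zeta\Big(1-\big(1+\eta^2e^{-2\zeta}|\nabla\varphi|^2\big)^{-\frac12}\Big)=\frac{\eta^2}2|\nabla\varphi|^2+O(\eta^3).
\end{align*}
It follows that
\[
\lim_{R\to\infty}\frac{I_k}{\cosh R}=\frac{\Lambda\,\eta^3}{2(n-1)}+O(\eta^4).
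\]
Choose $\eta$ so small that these limits are positive for all $k$, and that the limiting principal curvatures lie in $(1-\e/2,1+\e/2)$. As $R\to\infty$, the quotient $J_k/\cosh R$ stays bounded. On the other hand, $W_{k-1}/\cosh R\to\infty$ by \eqref{mink}, because the area of the unperturbed part of $M$ tends to infinity. For large $R$, \eqref{IJ} therefore gives $\delta_k<0$ for all $k$, and all principal curvatures of $M$ lie in $(1-\e,1+\e)$.

\vspace{2mm}
(ii) For a convex body $Z\subset\RR^{n-1}\times\RR$, with last coordinate $t$, put
\[
w_0=n\int_Zt,\qquad w_1=\int_{\p Z}t\,dA,\qquad w_2=\int_{\p Z}t\,H\,dA.
\]
For nonsmooth $Z$, $H\,dA$ means the curvature measure of order $n-2$. Curvature measures are weakly continuous under Hausdorff convergence, and those of positive order have no atoms \cite[Ch.~4]{Sch}.

Take the cone $Z=\{0\leq t\leq1,\ |z|\leq\eta(1-t)\}$ with $\eta=1/n$. The closed base does not contribute to $w_1$ or $w_2$, since $t=0$ there. Neither does the apex, since $n\geq3$. With $\omega=\Vol(B^{n-1})$ we find
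\[
w_0=\frac{\omega\eta^{n-1}}{n+1},\qquad w_1=\frac{\omega\eta^{n-2}\sqrt{1+\eta^2}}n,\qquad w_2=\frac{\omega\eta^{n-3}}{n-1}.
\]
Hence $w_1^2/(w_0w_2)=1-n^{-4}<1$. By approximation, there is a smooth convex body $Z'\subset\{t>0\}$ with positive curvature and $w_1^2<w_0w_2$.

Let $o$ be a point of the equator $\p\SS^n_+$. Identify $T_o\SS^n$ with $\RR^{n-1}\times\RR$ so that the $t$-axis points towards $p$. For small $\mu>0$, the domain $\exp_o(\mu Z')$ lies in $\SS^n_+$ and has $h>0$. After rescaling by $1/\mu$, the metric converges smoothly to the Euclidean one and $V/\mu\to t$ as $\mu\to0$. Thus $\mu^{k-n-1}W_k\to w_k(Z')$ for $k=0,1,2$, and $\delta_1<0$ for small $\mu$.
\qed

\begin{remark}
In $\RR^n$ with $n\geq3$, the convex hull of a ball and an exterior point gives equality in Minkowski's quadratic inequality \cite{Bol}, \cite[\S7.6]{Sch}. Any remainder must therefore vanish on such bodies in the Euclidean limit. The remainder in \eqref{bonn} does so, whereas the isoperimetric deficit does not. We do not know whether, for $n\geq 3$, the power $n$ in \eqref{bonn} can be lowered at the cost of a smaller constant. We also do not know the optimal size restriction in Theorem \ref{surf}(b).
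\end{remark}

\end{document}
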